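\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathsf D}
\newcommand{\p}{\partial}
\newcommand{\tl}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\curl}{curl}

\title{Global attraction to vortices in the stably-stratified\\ rotating Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the rotating, stably-stratified Boussinesq equations in a three-dimensional layer. Goh and Wayne showed that an explicit family of oscillating vortices attracts its small localized perturbations. We show that it attracts Leray solutions of any size, for every rotation rate, buoyancy frequency and Prandtl number. Under a first moment condition on the vertical average of the data we compute the next term of the asymptotics. The relative error is of order $t^{-1/2}$ when the circulation is nonzero, and a logarithm appears when it is zero. We also prove that solutions with large $H^1$ data are smooth for all positive times as soon as either the rotation or the stratification is strong. Their ratio is arbitrary, and the quasi-geostrophic part of the data need not be small.
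\end{abstract}

\section{Introduction}

\subsection{Background}
A rotating fluid whose mean density decreases linearly with height is described, in the Boussinesq approximation, by
\begin{equation}\label{e:B}
\begin{aligned}
\p_tu+u\cdot\nabla u+\Omega e_3\times u+\nabla p&=\Delta u+\Gamma\theta e_3,\qquad \operatorname{div}u=0,\\
\p_t\theta+u\cdot\nabla\theta&=\kappa\Delta\theta-\Gamma u_3 .
\end{aligned}
\end{equation}
Here $\Omega\in\R$ measures the rotation, $\Gamma\in\R$ is the buoyancy frequency, and $\kappa>0$ is the inverse Prandtl number. We write $v=(u,\theta)$ and work on $\D=\R^2\times\T$, where $\T=\R/\mathbb Z$. The vertical average $\bar v=Qv$ is called the barotropic part of $v$, and $\tl v=v-\bar v$ the baroclinic part. The barotropic motion is encoded in
\[
\omega=\p_1\bar u_2-\p_2\bar u_1,\qquad z=e^{i\Gamma t}(\bar u_3+i\bar\theta).
\]
For $x\in\R^2$ put $x^\perp=(-x_2,x_1)$ and
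\[
G_t(x)=\frac{e^{-|x|^2/4t}}{4\pi t},\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad U_t=K*G_t=(1-e^{-|x|^2/4t})K .
\]
When $\kappa=1$, the formulas $\tl v=0$, $\bar u_h=AU_t$, $z=BG_t$, with $A\in\R$ and $B\in\mathbb C$, define exact solutions of \eqref{e:B}. The horizontal flow is an Oseen vortex, and its core carries a vertical jet and a temperature anomaly which oscillate at frequency $\Gamma$. This paper is about the basin of attraction of these solutions and the speed at which they are approached.

\subsection{Overview of earlier work}
Gallay and Wayne \cite{GW05} proved that Oseen vortices attract all planar flows with integrable vorticity, and found the optimal rate in weighted $L^2$ spaces. Gallay and Roussier-Michon \cite{GR} obtained global existence and convergence for the Navier--Stokes equations in $\D$ under fast rotation; see \cite{OT} for critical data. Without rotation, Vila \cite{V} proved convergence for large helical perturbations of a vortex. In that class global regularity follows from the symmetry.

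The closest work is that of Goh and Wayne \cite{GoW}, who study \eqref{e:B} with $\kappa=1$. Their main result, Theorem 1, assumes that $\curl\bar u_0$, $\nabla\bar\theta_0$ and $\tl v_0$ are close to those of a vortex in the space $L^2(m)$ with weight $(1+|x_h|^2)^{m/2}$, $m>3$. It gives convergence in $L^p$, $1\le p\le2$, with relative error $O(t^{-\mu})$ for each $\mu<1/2$, and algebraic decay of $\tl v$. Their Theorem 2 gives global existence and convergence without a rate, for fixed $\Gamma\neq0$ and large $|\Omega|$, provided the quasi-geostrophic part of the data is small. They ask what happens without this smallness, and they expect similar results for $\kappa\ne1$.

Global existence for large parameters has also been studied in other geometries. Babin, Mahalov and Nicolaenko \cite{BMN} treat strong stratification in periodic boxes by an analysis of resonances. In $\R^3$, Charve treats the limit in which $\Omega/\Gamma$ is a fixed number different from one \cite{C1} and the limit without rotation \cite{C2}. The non-dispersive ratio one is considered by Chemin \cite{Ch}, and data with small quasi-geostrophic part in \cite{IMT}.

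\subsection{Our results}
Flows with nonzero circulation have infinite energy, so we subtract a background. Given data $v_0$ with $\omega_0\in L^1(\R^2)$, set $V(t)=(U_{1+t}*\omega_0,0,0)$. For $j=0,1$ let $X^j$ be the set of $v_0$ with $\operatorname{div}u_0=0$ and
\[
\|v_0\|_{X^j}:=\|\omega_0\|_{L^1(\R^2)}+\|v_0-V(0)\|_{H^j(\D)}<\infty .
\]
Every $v_0\in X^0$ generates a global Leray solution; the definition is recalled in Section \ref{s:sol}. For functions on $\R^2$ we use the norms
\[
|f|_{N,t}=\sum_{|\alpha|\le N}t^{|\alpha|/2}\|\p^\alpha f\|_{L^1}.
\]
We write $f=O_*(r)$, or $f=o_*(r)$, if for every $N$ the quantity $|f(t)|_{N,t}$ is $O(r(t))$, or $o(r(t))$, as $t\to\infty$. By Sobolev embedding, $f=O_*(r)$ is equivalent to
\[
\|\p^\alpha f(t)\|_{L^p}=O\big(r(t)\,t^{-1+1/p-|\alpha|/2}\big)\qquad\text{for all $\alpha$ and all $1\le p\le\infty$},
\]
and similarly for $o_*$. Finally, let $\kappa_*=\min(1,\kappa)$, $\lambda_*=4\pi^2\kappa_*$ and $d=(1+\kappa)/2$.

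\paragraph{Asymptotics for data of any size}
\begin{Theorem}\label{t:1}
Let $\Omega,\Gamma\in\R$ and $\kappa>0$. Let $v$ be any Leray solution of \eqref{e:B} with data $v_0\in X^0$, and put $A=\int\omega_0$.
\begin{enumerate}
\item[(a)] There is a time $T_*$, depending only on $\kappa$ and on a bound for $\|v_0\|_{X^0}$, such that $v$ is smooth for $t\ge T_*$. For all $N$ and all $\lambda<\lambda_*$,
\[
\|\tl v(t)\|_{H^N}=O(e^{-\lambda t}),\qquad \omega=AG_t+o_*(1),\qquad \|z(t)\|_{L^2}\to0 .
\]
If $\tl v_0\in L^1(\R^2;L^2(\T))$, then also $\|\tl v(t)\|_{L^p}=O(e^{-\lambda t})$ for $1\le p\le\infty$.
\item[(b)] Suppose that $|x|\omega_0\in L^1$, and put $\beta=\int x\,\omega_0$. Then
\begin{equation}\label{e:b}
\omega=AG_t-\beta\cdot\nabla G_t+o_*(t^{-1/2}).
\end{equation}
\item[(c)] Suppose in addition that $(1+|x|)z_0\in L^1$, and that $\Gamma\neq0$ or $\kappa=1$. Put $B=\int z_0$. Then
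\begin{align}
z&=BG_{dt}-\frac BA\,\beta\cdot\nabla G_{dt}+o_*(t^{-1/2})&&\text{if }A\ne0,\label{e:c1}\\
z&=BG_{dt}+\frac{B\log t}{8\pi(1+d)}\,\beta^\perp\cdot\nabla G_{dt}+o_*(t^{-1/2}\log t)&&\text{if }A=0.\label{e:c2}
\end{align}
\end{enumerate}
\end{Theorem}

\begin{Remark}\rm
The data in \cite[Theorem 1]{GoW} satisfy all these hypotheses; the moment of $z_0$ is finite by Hardy's inequality. Theorem \ref{t:1} removes the smallness assumption, and (b) and (c) need no localization of $\tl v_0$. It also settles the range of $\mu$. The value $\mu=1/2$ is attained when $A\neq0$. No larger value is possible when $\beta\ne0$. When $A=0$, $B\ne0$ and $\beta\neq0$, the value $\mu=1/2$ fails, however small the data.
\end{Remark}

Formula \eqref{e:c1} says that the jet and the temperature anomaly lock onto the center of vorticity $\beta/A$ and forget their own initial position. In \eqref{e:c2} there is no vortex to hold them, and the dipole flow moves them a distance of order $\log t$. In both cases the oscillation makes them spread with the mean $d$ of the two diffusivities.

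\paragraph{Global existence}
\begin{Theorem}\label{t:2}
For all $\kappa>0$ and $M>0$ there is $\rho_0$ with the following property. If $\|v_0\|_{X^1}\le M$ and $(\Omega^2+\Gamma^2)^{1/2}\ge\rho_0$, then \eqref{e:B} has a unique global strong solution with data $v_0$. It is smooth for $t>0$ and satisfies Theorem \ref{t:1}.
\end{Theorem}

This removes the quasi-geostrophic smallness condition from \cite[Theorem 2]{GoW}. (Our space asks for $\bar u_3,\bar\theta\in H^1$, while the norm used there measures these two functions in $L^2$.) The cases $\Omega=0$, $\Gamma=0$ and $|\Omega|=|\Gamma|$ are all included. For moderate $\Omega$ and $\Gamma$ we do not prove regularity before the time $T_*$. At $\Omega=\Gamma=0$ that would be the regularity problem for the unforced three-dimensional Navier--Stokes equations.

\begin{Remark}\rm
A solution in $\R^2\times[0,1]$ with the stress-free conditions $\p_3u_h=0$, $u_3=\theta=0$ extends by reflection to a solution of vertical period $2$. After rescaling, both theorems apply to it, with $z=0$ and $\lambda_*=\pi^2\kappa_*$.
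\end{Remark}

\paragraph{Outline}
Section \ref{s:pre} sets up the problem. Section \ref{s:as} proves Theorem \ref{t:1}. It starts from the logarithmic energy estimate of Gallay and Maekawa \cite{GM}, which is also used in \cite{V}. The sharp rates rest on an $L^1$ bound for the linearization at a vortex, proved in Appendix \ref{s:app}. Section \ref{s:gl} proves Theorem \ref{t:2}. There we control the slow modes by Ertel's potential vorticity, whose role in fast-wave averaging is classical \cite{EM}, and the waves by dispersion or by averaging in time.

\section{Preliminaries}\label{s:pre}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm. In $L^p_vL^q_h$ the horizontal norm is taken first. We will use the elementary inequalities
\begin{equation}\label{e:an}
\|f\|_{L^2_vL^4_h}^2\le C\|f\|\,\|\nabla_hf\|,\qquad \|f\|^2_{L^\infty_vL^2_h}\le\|f\|^2+2\|f\|\,\|\p_3f\|.
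\end{equation}

\subsection{Weak and strong solutions}\label{s:sol}
Let $\PP$ be the Leray projection, acting on the first three components. Put $\sD=\operatorname{diag}(1,1,1,\kappa)$, $Jv=(-\Omega u_2,\Omega u_1,-\Gamma\theta,\Gamma u_3)$ and $L=\PP J\PP$. The operator $L$ is skew-adjoint and commutes with derivatives. The background $V$ solves the heat equation, $JV$ is a gradient, and
\begin{equation}\label{e:V}
\|V\|_\infty^2+\|V\|_4^4+\|\nabla V\|_{H^N}^2\le C_N(1+t)^{-1}.
\end{equation}
With $w=v-V$, the system becomes
\begin{equation}\label{e:v}
\p_tv+Lw=F,\qquad F:=\sD\Delta v-\PP(u\cdot\nabla v).
\end{equation}
A \emph{Leray solution} is a distributional solution with $w\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ such that, for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{e:en}
\tfrac12\|w(t)\|^2+\int_s^t\langle\sD\nabla w,\nabla w\rangle\le\tfrac12\|w(s)\|^2+\int_s^t\langle V,u\cdot\nabla w\rangle .
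\end{equation}
Such solutions are obtained as in \cite{L}, by mollifying the advecting velocity. Leray's estimate of the energy at spatial infinity applies, because one part of the pressure cancels the barotropic Coriolis force and the rest is bounded in $L^{4/3}_{t,loc}L^2_x$.

A solution is \emph{strong} if $w\in C_tH^1\cap L^2_tH^2$ locally in time. Strong solutions satisfy
\begin{equation}\label{e:H1}
\tfrac12\tfrac d{dt}\|\nabla v\|^2+\kappa_*\|\Delta v\|^2\le\langle u\cdot\nabla v,\Delta v\rangle=\cT(v,v,v),\qquad
\cT(f,g,h):=-\sum_{j,l=1}^3\int\p_lf_j\,\p_jg\cdot\p_lh .
\end{equation}
Since $L$ drops out of every $H^N$ energy estimate, the following classical facts hold with constants independent of $\Omega$ and $\Gamma$.
\begin{itemize}
\item[(S1)] If $w(s)\in H^1$, there is a unique strong solution from time $s$. It remains bounded in $H^1$ for a time depending only on $\kappa$, $\|\omega_0\|_1$ and $\|w(s)\|_{H^1}$, and it continues as long as $\|\nabla v\|$ is bounded.
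\item[(S2)] A Leray solution satisfying \eqref{e:en} from time $s$ coincides with this strong solution.
\item[(S3)] If a strong solution has $\|\nabla v\|\le\Lambda$ on $[t-\tau,t]$, then $\|\nabla v(t)\|_{H^N}\le C_{N,\tau}(1+\Lambda)^{C_N}$.
\end{itemize}

\subsection{Barotropic/baroclinic decomposition}
Put $b=\bar u_h$ and $\zeta=\bar u_3+i\bar\theta$. Let $d'=(1-\kappa)/2$, and let a star denote complex conjugation. Averaging \eqref{e:B} in $x_3$ gives, on $\R^2$,
\begin{align}
\p_t\omega+b\cdot\nabla\omega-\Delta\omega&=\nabla\cdot g_0,&g_0&=(Q[\tl u\cdot\nabla\tl u_h])^\perp,\label{e:om}\\
\p_t\zeta+b\cdot\nabla\zeta+i\Gamma\zeta-d\Delta\zeta-d'\Delta\zeta^*&=\nabla\cdot g_1,&g_1&=-Q[\tl u_h(\tl u_3+i\tl\theta)].\label{e:ze}
\end{align}
Note that $\nabla\cdot b=0$ and $\int g_0\,dx=0$.

Regard \eqref{e:ze} as a real system, and let $\cG_t$ be its fundamental solution for $b=0$. Its symbol is the exponential of $-t|k|^2\operatorname{diag}(1,\kappa)$ plus a skew matrix independent of $k$. By Duhamel's formula the derivatives of order $j$ of the symbol are bounded by $C_jt^{j/2}e^{-\kappa_*t|k|^2/2}$. Hence, uniformly in $\Gamma$,
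\begin{equation}\label{e:cG}
|\p^\alpha\cG_t(x)|\le C_\alpha t^{-1-|\alpha|/2}(1+|x|/\sqrt t)^{-4}.
\end{equation}

We need two facts about drifts. First, the kernel $H(t,x;s,y)$ of $\p_t+b\cdot\nabla-d\Delta$ is positive, has integral one in $x$ and in $y$, and is at most $C/(t-s)$, whatever the bounded divergence-free field $b$. If $\|b(t)\|_\infty\le Ct^{-1/2}$, the Carlen--Loss estimate (\cite{CL}, see \cite[\S2.1]{GG}) gives
\begin{equation}\label{e:CL}
H(t,x;s,y)\le C\,G_{\frac32d(t-s)}(x-y).
\end{equation}
Second, suppose that $\|\nabla^jb(t)\|_\infty\le C_jt^{-(1+j)/2}$ for all $j$. If $f$ solves $\p_tf+b\cdot\nabla f-d\Delta f=r$, or solves \eqref{e:ze} with right side $r$, then
\begin{equation}\label{e:sm}
|f(t)|_{N+1,t}\le C_N\sup_{t/2\le s\le t}\big(\|f(s)\|_1+s|r(s)|_{N,s}\big).
\end{equation}
To see this, rescale to $t=1$ and gain one derivative at a time in Duhamel's formula, using $\|\nabla\cG_\tau\|_1\le C\tau^{-1/2}$ and Gronwall's lemma. Finally, by interpolation,
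\begin{equation}\label{e:int}
f=O_*(r)\ \text{ and }\ \|f\|_1=o(r)\quad\Longrightarrow\quad f=o_*(r).
\end{equation}

\section{Asymptotics of Leray solutions}\label{s:as}

\subsection{Eventual regularity}
\begin{Lemma}\label{l:log}
There is $C$, depending only on $\kappa$ and a bound for $\|v_0\|_{X^0}$, such that for all $T\geq0$
\[
\|w(T)\|^2+\int_0^T\|\nabla v\|^2\,dt\le C\log(2+T).
\]
\end{Lemma}
\begin{proof}
Following \cite{GM}, we age the background. Let $V^T(t)=V(t+T)$, $\phi=V-V^T$ and $w^T=w+\phi$. The field $\phi$ is smooth and square integrable, solves the heat equation, and has $L\phi=0$. Plancherel's theorem gives $\|\phi(0)\|^2\le C\log(2+T)$ and $\|\phi(T)\|\le C$. Test \eqref{e:v} against $\phi$, and add the result and the energy identity of $\phi$ to \eqref{e:en} with $s=0$. Since
\[
\langle V,u\cdot\nabla w\rangle+\langle v,u\cdot\nabla\phi\rangle=\langle V^T,u\cdot\nabla w^T\rangle,
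\]
we obtain \eqref{e:en} for the pair $(V^T,w^T)$. By \eqref{e:V},
\[
|\langle V^T,u\cdot\nabla w^T\rangle|\le\big(\|V^T\|_4^2+\|V^T\|_\infty\|w^T\|\big)\|\nabla w^T\|\le\frac{\kappa_*}2\|\nabla w^T\|^2+C\,\frac{1+\|w^T\|^2}{1+T}.
\]
Gronwall's lemma on $[0,T]$ gives $\|w^T(T)\|^2+\int_0^T\|\nabla w^T\|^2\le C\log(2+T)$. It remains to note that $\int_0^T\|\nabla V^T\|^2\le C$.
\end{proof}

\begin{Proposition}\label{p:reg}
There is $T_*$ as in Theorem \ref{t:1} such that $v$ is strong and smooth on $[T_*,\infty)$. The norms $\|w\|_{H^N}$ grow at most polynomially, and $\|\tl v\|_{H^N}=O(e^{-\lambda t})$ for all $N$ and $\lambda<\lambda_*$.
\end{Proposition}
\begin{proof}
Put $D=\|\nabla v\|$, $y=\|\p_3v\|^2$ and $E=\|\nabla\p_3v\|$, so that $E^2\ge4\pi^2y$. We use the anisotropic estimate of \cite{CDGG0}. For a strong solution, $\frac12y'+\kappa_*E^2\le-\langle\p_3u\cdot\nabla v,\p_3v\rangle$. Because $\p_3u_3=-\operatorname{div}_hu_h$, \eqref{e:an} bounds the right side by
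\[
C\int|\nabla_hv||\p_3v|^2\le C\big(D+D^{1/2}E^{1/2}\big)y^{1/2}E .
\]
Thus for every $\eta>0$
\begin{equation}\label{e:y}
y'+2(\kappa_*-\eta)E^2\le C_\eta D^2(y+y^2).
\end{equation}
Similarly $|\cT(v,v,v)|\le C(D+E)D\|\Delta v\|$, so \eqref{e:H1} gives
\begin{equation}\label{e:D}
(D^2)'\le C(D^2+E^2)D^2 .
\end{equation}

Let $C_1$ be the constant in \eqref{e:y} for $\eta=\kappa_*/2$. Fix $0<\eps\le1/10$ with $2C_1\eps\le\min(1,\lambda_*/2)$. By Lemma \ref{l:log}, the function $t\mapsto\int_0^tD^2-\eps t$ attains its maximum at some $t_0$, and $\eps t_0\le C\log(2+t_0)$. So $t_0$ is bounded in terms of $\kappa$ and $\|v_0\|_{X^0}$, and
\[
\int_{t_0}^tD^2\le\eps(t-t_0)\qquad\text{for all }t\ge t_0 .
\]
Choose $t_1\in(t_0,t_0+1)$ such that $D(t_1)^2\le2\eps$ and \eqref{e:en} holds from $t_1$. By (S1) and (S2), $v$ is strong on a maximal interval starting at $t_1$. On this interval, as long as $y\le1$, \eqref{e:y} yields
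\[
y(t)\le2\eps\exp\big(-\lambda_*(t-t_1)+2C_1\eps(t-t_1+1)\big)\le2e\eps\,e^{-\lambda_*(t-t_1)/2}<1 .
\]
The bound therefore holds on the whole interval. Integrating \eqref{e:y} and using Lemma \ref{l:log}, we find that $\int E^2$ over the interval is finite. Then \eqref{e:D} and Lemma \ref{l:log} show that $D$ grows at most polynomially. Hence the interval is $[t_1,\infty)$, and by (S3) all the norms $\|w\|_{H^N}$ grow at most polynomially for $t\ge t_0+2$.

Finally, \eqref{e:y} and Lemma \ref{l:log} give $y\le Ct^{C}e^{-8\pi^2(\kappa_*-\eta)t}$ for each small $\eta$, with $C$ depending on $\eta$. Poincar\'e's inequality and interpolation with a high Sobolev norm complete the proof.
\end{proof}

In particular $g_0$ and $g_1$ decay exponentially in $W^{N,1}(\R^2)$ for every $N$. The $L^p$ estimate for $\tl v$ with $p<2$ is proved in Appendix \ref{s:bc}.

\subsection{Convergence to the Oseen vortex}
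We first check that the relevant information survives the time interval on which $v$ may be singular.

\begin{Lemma}\label{l:weak}
For almost every $t>0$ we have $\omega(t)\in L^1$, $b(t)=K*\omega(t)$, and
\[
\omega(t)=G_t*\omega_0+\nabla\cdot h,\qquad h\in L^1,\quad \textstyle\int h=0 .
\]
If $\zeta_0\in L^1$, then for almost every $t$ also $\zeta(t)\in L^1$ and $\zeta(t)=\cG_t*\zeta_0+\nabla\cdot h'$ with $h'\in L^1$.
\end{Lemma}
\begin{proof}
On bounded time intervals we have $b\in L^4_{t,x}$, $\omega\in L^2_{t,x}$ and $g_0\in L^2_tL^1_x$. By \eqref{e:om}, the formula for $\omega$ holds with
\[
h=\int_0^tG_{t-s}*(g_0-b\omega)(s)\,ds .
\]
Now $b\omega\in L^{4/3}_{t,x}$, and the norms of $\nabla G_t$ in $L^1$ and $L^{4/3}$ are locally integrable in $t$. So $\omega\in L^{4/3}_{t,x}$. This implies $b\omega\in L^1_{t,x}$, and hence $h(t)\in L^1$ and $\omega\in L^1_{t,x}$. For almost every $t$ the fields $b$ and $K*\omega$ lie in $L^4$ and have the same curl and divergence, so they are equal. Since $K$ is odd, $\int b\omega\,dx=0$, and therefore $\int h=0$. The same two steps apply to $\zeta$, by \eqref{e:cG}.
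\end{proof}

After a time $\ge T_*$ at which the lemma holds, \eqref{e:om} and \eqref{e:ze} are linear equations with smooth bounded drift. So $\omega$, and $\zeta$ if $\zeta_0\in L^1$, are from then on continuous in time with values in every $W^{N,1}$. Fix a later time $t_*\ge1$ at which the lemma holds. For $t\ge t_*$ we have $\int\omega=A$, and $\int z=B$ if $z_0\in L^1$.

The bounds on the kernel $H$ give $\|\omega\|_1\le C$ and $\|\omega\|_\infty\le C/t$. Since
\begin{equation}\label{e:BS}
\|K*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},
\end{equation}
we get $\|b\|_\infty\le Ct^{-1/2}$. The rescaled functions $\omega_R(x,t)=R^2\omega(Rx,R^2t)$ are therefore bounded in $L^1\cap L^\infty$ on compact subintervals of $(0,\infty)$ as $R\to\infty$. They solve the planar vorticity equation up to an exponentially small force. Parabolic smoothing gives
\begin{equation}\label{e:ap}
\omega=O_*(1),\qquad \|\nabla^jb\|_\infty\le C_jt^{-(1+j)/2},\qquad\|b\|_4\le Ct^{-1/4}.
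\end{equation}

We identify the limit by the scaling argument of Carpio \cite{Ca}. By \eqref{e:CL},
\[
|\omega(t)|\le CG_{2(t-t_*)}*|\omega(t_*)|+C\int_{t_*}^tG_{2(t-s)}*|\nabla\cdot g_0(s)|\,ds .
\]
The right side equals $C'G_{2t}+o(1)$ in $L^1$, for some constant $C'$. So every sequence $R\to\infty$ has a subsequence along which $\omega_R$ converges locally smoothly, and in $L^1$ for each $t>0$. The limit $\omega_\infty$ solves the vorticity equation, has mass $A$, and satisfies $|\omega_\infty(t)|\le C'G_{2t}$. In particular $\omega_\infty(t)\rightharpoonup A\delta_0$ as $t\to0$. By \cite[Proposition 1.3]{GW05}, the only solution in $C((0,T);L^1\cap L^\infty)$ which is bounded in $L^1$ and has this initial value is $AG_t$. With \eqref{e:int} we conclude that
\begin{equation}\label{e:o1}
\varpi:=\omega-AG_t=o_*(1).
\end{equation}

The energy estimate for \eqref{e:ze} gives $\nabla\zeta\in L^2(t_*,\infty;L^2)$. By \eqref{e:cG} and \eqref{e:ap},
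\[
\|\cG_{t-s}*(b\cdot\nabla\zeta)(s)\|\le C(t-s)^{-1/4}s^{-1/4}\|\nabla\zeta(s)\| .
\]
Duhamel's formula from a time $S$ and the Cauchy--Schwarz inequality give
\[
\limsup_{t\to\infty}\|\zeta(t)\|\le C\|\nabla\zeta\|_{L^2(S,\infty;L^2)}+C\int_S^\infty\|\nabla\cdot g_1\|\,ds .
\]
The right side tends to zero as $S\to\infty$. This proves part (a) of Theorem \ref{t:1}.

\subsection{The first correction to the vorticity}
Consider the linear equation
\begin{equation}\label{e:lin}
\p_tf+AU_t\cdot\nabla f+\sigma A(K*f)\cdot\nabla G_t=d\Delta f .
\end{equation}
Here either $\sigma=0$ and $d>0$, or $\sigma=1$, in which case $d$ is replaced by $1$ throughout. Since $K\in L^1+L^\infty$, the nonlocal term is bounded on $L^1$. So \eqref{e:lin} defines evolution operators $T_\sigma(t,s)$ on $L^1$ for $0<s\le t$. Let $\|f\|_{Y_t}^2=\int|f|^2/G_{dt}$, and note that $\|f\|_1\le\|f\|_{Y_t}$. The following is proved in Appendix \ref{s:bt}.

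\begin{Proposition}\label{p:lin}
Let $A\in\R$ and $0<s<t$. The constants below depend only on $A$ and $d$.
\begin{enumerate}
\item[(i)] If $\int f=0$, then $\|T_\sigma(t,s)f\|_{Y_t}\le(s/t)^{1/2}\|f\|_{Y_s}$. If also $\sigma=0$ and $A\ne0$, the factor can be replaced by $C(s/t)^{1/2+\eps}$ for some $\eps>0$.
\item[(ii)] For $h\in L^1$ we have $\|T_\sigma(t,s)\nabla\cdot h\|_1\le C(t-s)^{-1/2}\|h\|_1$.
\item[(iii)] Fix $s$ and $h\in L^1$. As $t\to\infty$, we have in $L^1$
\[
T_1(t,s)\nabla\cdot h=\big(\textstyle\int h\big)\cdot\nabla G_t+o(t^{-1/2}),\qquad\text{and}\qquad T_0(t,s)\nabla\cdot h=o(t^{-1/2})\ \text{ if }A\ne0 .
\]
\end{enumerate}
\end{Proposition}

We record a consequence. Suppose that $h\in L^1$, $\|g(s)\|_1\le Cs^{-a}$, and
\begin{equation}\label{e:du}
f(t)=T_\sigma(t,t_*)\nabla\cdot h+\int_{t_*}^tT_\sigma(t,s)\nabla\cdot g(s)\,ds .
\end{equation}
By (ii), $\|f\|_1=O(t^{-1/2}\log t)$ if $a=1$, and $\|f\|_1=O(t^{-1/2})$ if $a>1$. Moreover, if $a>1$, then $f$ has the asymptotics stated in (iii), with $\int h$ replaced by $\int h+\int_{t_*}^\infty\!\int g$. Indeed, the times $s>t/2$ contribute $O(t^{1/2-a})$, and dominated convergence applies to the others.

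\begin{proof}[Proof of Theorem \ref{t:1}(b)]
If $(1+|x|)f\in L^1$ and $\int f=0$, then $f=\nabla\cdot h$, where
\begin{equation}\label{e:div}
h(x)=-\int_0^1\tau^{-3}x\,f(x/\tau)\,d\tau\in L^1,\qquad\int h=-\int xf .
\end{equation}
Apply this to $G_{t_*}*\omega_0-AG_{t_*}$. By Lemma \ref{l:weak}, $\varpi(t_*)=\nabla\cdot h$ with $h\in L^1$ and $\int h=-\beta$. By \eqref{e:om}, $\varpi$ is given by \eqref{e:du} with $\sigma=1$ and
\[
g=g_0-(K*\varpi)\varpi,\qquad\textstyle\int g\,dx=0 .
\]
From \eqref{e:BS} and \eqref{e:o1} we have $\|K*\varpi\|_\infty=\eps(t)t^{-1/2}$ with $\eps(t)\to0$. So for $t\ge2t_*$,
\[
\|\varpi(t)\|_1\le Ct^{-1/2}+C\int_{t_*}^t(t-s)^{-1/2}s^{-1/2}\eps(s)\|\varpi(s)\|_1\,ds .
\]
Note that $\int_0^t(t-s)^{-1/2}s^{-5/6}ds=Ct^{-1/3}$. We split the integral at a time after which $\eps$ is small and absorb the second part. This gives $\|\varpi\|_1=O(t^{-1/3})$.

Next, $\varpi$ solves $\p_t\varpi+b\cdot\nabla\varpi-\Delta\varpi=\nabla\cdot g_0-A(K*\varpi)\cdot\nabla G_t$, and
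\[
t\,|(K*\varpi)\cdot\nabla G_t|_{N,t}\le C_N|\varpi|_{N,t}.
\]
By \eqref{e:sm} and induction on $N$, any bound $\|\varpi\|_1=O(t^{-\mu})$ implies $\varpi=O_*(t^{-\mu})$. With $\mu=1/3$, \eqref{e:BS} gives $\|g(s)\|_1=O(s^{-7/6})$. Hence $\varpi=-\beta\cdot\nabla G_t+o(t^{-1/2})$ in $L^1$. Taking $\mu=1/2$ and using \eqref{e:int}, we obtain \eqref{e:b}.
\end{proof}

\subsection{Vertical velocity and temperature}
We now prove Theorem \ref{t:1}(c).

\paragraph{Reduction to a scalar equation}
Let $\mathcal M=\p_t+b\cdot\nabla-d\Delta$. By \eqref{e:ze},
\[
\mathcal Mz=d'e^{2i\Gamma t}\Delta z^*+e^{i\Gamma t}\nabla\cdot g_1 .
\]
We remove the oscillating term by setting $Z=z-\gamma\Delta z^*$, where $\gamma=d'e^{2i\Gamma t}/(2i\Gamma)$, and $\gamma=0$ if $\kappa=1$. Then $\mathcal MZ=\nabla\cdot g_2$ with
\[
g_2=e^{i\Gamma t}g_1-\gamma\big[e^{-i\Gamma t}\Delta g_1^*+d'e^{-2i\Gamma t}\nabla\Delta z+b\Delta z^*-\Delta(bz^*)\big].
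\]
Let $m(t)=1+\sup_{t_*\le s\le t}\|z(s)\|_1$. By \eqref{e:sm}, applied to $\zeta$, we have $z=O_*(m)$. Hence $z-Z=O_*(m/t)$ and, by \eqref{e:ap}, $g_2=O_*(mt^{-3/2})$. The evolution associated with $\mathcal M$ contracts $L^1$. So for $t\ge S$ and $S$ large,
\[
\|z(t)\|_1\le\|Z(S)\|_1+CS^{-1}m(t),
\]
with $C$ independent of $S$. Taking $S$ large shows that $m$ is bounded. Therefore
\begin{equation}\label{e:Z}
z=O_*(1),\qquad z-Z=O_*(t^{-1}),\qquad g_2=O_*(t^{-3/2}).
\end{equation}

If $A\ne0$, we move the origin to $\beta/A$, so that $\beta=0$. It is enough to prove \eqref{e:c1} in this case, because $G_{dt}(\cdot-a)=G_{dt}-a\cdot\nabla G_{dt}+O_*(t^{-1})$. Put $f=Z-BG_{dt}$. By Lemma \ref{l:weak}, \eqref{e:cG} and \eqref{e:div}, $f(t_*)$ is the divergence of an $L^1$ field. Since $U_t\cdot\nabla G_{dt}=0$, the function $f$ is given by \eqref{e:du} with $\sigma=0$ and $g=g'+g''$, where
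\[
g'=g_2-(K*\varpi)f,\qquad g''=-B(K*\varpi)G_{ds}.
\]
By \eqref{e:b}, $\|K*\varpi(s)\|_\infty=O(1/s)$. So $\|g\|_1=O(1/s)$, which gives $\|f\|_1=O(t^{-1/2}\log t)$, and then $\|g'\|_1=O(s^{-5/4})$. Thus $f(t_*)$ and $g'$ together contribute $O(t^{-1/2})$ to $f$ in $L^1$, and $o(t^{-1/2})$ if $A\ne0$. It remains to treat $g''$.

\paragraph{Nonzero circulation}
Since $\beta=0$, we have $\|K*\varpi\|_\infty=o(1/s)$. Hence $\nabla\cdot g''=-B(K*\varpi)\cdot\nabla G_{ds}$ has zero mean and is $o(s^{-3/2})$ in $Y_s$. By Proposition \ref{p:lin}(i) its contribution is at most
\[
\int_{t_*}^t(s/t)^{1/2+\eps}\,o(s^{-3/2})\,ds=o(t^{-1/2}).
\]

\paragraph{Zero circulation}
Now $T_0(t,s)$ is convolution with $G_{d(t-s)}$. By \eqref{e:b}, $g''=B\Phi_s+o(1/s)$ in $L^1$, where $\Phi_s=(\beta\cdot\nabla U_s)G_{ds}$. The error contributes $o(t^{-1/2}\log t)$. Rotational symmetry and $\curl U_s=G_s$ give
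\[
\int\Phi_s=\frac{\beta^\perp}2\int G_sG_{ds}=\frac{\beta^\perp}{8\pi(1+d)s}.
\]
Also $\|\Phi_s\|_1\le C/s$ and $\||x|\Phi_s\|_1\le Cs^{-1/2}$. So for $s\le t/2$,
\[
\Big\|G_{d(t-s)}*\nabla\cdot\Phi_s-\frac{\beta^\perp\cdot\nabla G_{dt}}{8\pi(1+d)s}\Big\|_1\le Ct^{-1}s^{-1/2}.
\]
The integral of this error over $s\le t/2$ is $O(t^{-1/2})$, and so is the contribution of the times $s>t/2$. This gives \eqref{e:c2} in $L^1$.

In both cases $\mathcal Mf=\nabla\cdot g_2-B(K*\varpi)\cdot\nabla G_{dt}=O_*(t^{-3/2})$. So \eqref{e:sm} and \eqref{e:int} upgrade the $L^1$ expansions to $o_*$. In view of \eqref{e:Z}, the proof of Theorem \ref{t:1} is complete. \qed

\section{Global existence}\label{s:gl}
Put $\rho=(\Omega^2+\Gamma^2)^{1/2}$. By (S2) and Proposition \ref{p:reg}, it suffices to show that the strong solution exists up to $T=T_*+1$. The point is that $T$ does not depend on $\Omega$ or $\Gamma$.

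In this section $C_0$ denotes constants depending only on $M$ and $\kappa$. By (S1) and (S3) there is $t_0\in(0,1)$, depending only on $M$ and $\kappa$, such that $\|\nabla v\|\le C_0$ on $[0,t_0]$ and $\|w(t_0)\|_{H^6}\le C_0$. Suppose that $\|\nabla v\|\le\Lambda$ on $[0,T']$, where $t_0<T'\le T$. On $I=[t_0,T']$, Lemma \ref{l:log} and (S3) give
\begin{equation}\label{e:boot}
\sup_I\|w\|^2+\int_I\|\nabla v\|^2\le C_0,\qquad\sup_I\big(\|w\|_{H^6}+\|F\|_{H^4}\big)\le C_\Lambda ,
\end{equation}
with $F$ as in \eqref{e:v} and $C_\Lambda$ depending only on $M$, $\kappa$ and $\Lambda$. We will prove that
\begin{equation}\label{e:goal}
\sup_I\|\nabla v\|\le C_0\qquad\text{whenever $\rho$ is large in terms of $M,\kappa,\Lambda$.}
\end{equation}
This constant $C_0$ is independent of $\Lambda$. Choosing $\Lambda$ larger than it and than the bound on $[0,t_0]$, we obtain Theorem \ref{t:2} by continuity and (S1).

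\subsection{Slow modes and potential vorticity}
For $k\in\R^2\times2\pi\mathbb Z$ let $k_*=\rho^{-1}(\Gamma k_1,\Gamma k_2,\Omega k_3)$. When $k_*\ne0$, the symbol of $L$ on divergence-free vectors is skew, with simple eigenvalues $0$ and $\pm i\phi$. The frequency $\phi$ and a unit null vector $a$ are
\[
\phi(k)=\frac{\rho|k_*|}{|k|},\qquad a(k)=\frac{(-\Gamma k_2,\ \Gamma k_1,\ 0,\ \Omega k_3)}{\rho|k_*|}.
\]
Let $v^g$ and $v^\pm=\Pi_\pm w$ be the corresponding orthogonal components of $v$; the background $V$ belongs to $v^g$. Then
\begin{equation}\label{e:pm}
\p_tv^\pm\pm i\phi(D)v^\pm=\Pi_\pm F .
\end{equation}
The linear potential vorticity
\[
q=\rho^{-1}\big(\Gamma(\curl u)_3+\Omega\p_3\theta\big)
\]
has Fourier transform $\hat q=i|k_*|\,a\cdot\hat v$. Therefore $|\hat q|=|k_*||\hat v^g|$.

\begin{Lemma}\label{l:pv}
For $\rho$ large, $\sup_I\|q\|^2+\int_I\|\nabla q\|^2\le C_0$.
\end{Lemma}
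\begin{proof}
Ertel's identity for \eqref{e:B} reads
\[
(\p_t+u\cdot\nabla)\big[(\curl u+\Omega e_3)\cdot(\nabla\theta+\Gamma e_3)\big]=\Delta\curl u\cdot(\nabla\theta+\Gamma e_3)+\kappa(\curl u+\Omega e_3)\cdot\nabla\Delta\theta .
\]
Put $q'=q+\rho^{-1}\curl u\cdot\nabla\theta$ and $q_\kappa=\rho^{-1}(\Gamma(\curl u)_3+\kappa\Omega\p_3\theta)$. Dividing by $\rho$ and using \eqref{e:boot}, we get $(\p_t+u\cdot\nabla)q'=\Delta q_\kappa+O(C_\Lambda/\rho)$ in $L^2$. Hence
\[
\tfrac12\tfrac d{dt}\|q'\|^2=-\langle\nabla q,\nabla q_\kappa\rangle+O(C_\Lambda/\rho).
\]
Both $\hat q$ and $\hat q_\kappa$ vanish where $k_*=0$. Elsewhere,
\[
\hat q_\kappa=(a\cdot\sD a)\,\hat q+i|k_*|\,\sD a\cdot(\hat v^++\hat v^-),\qquad a\cdot\sD a\ge\kappa_* .
\]
By \eqref{e:pm} and $|k_*|/\phi=|k|/\rho$, the last term is the transform of $\rho^{-1}(\ell(D)F-\p_t\ell(D)w)$, for a multiplier with $|\ell(k)|\le C|k|$. Now $\|\p_tq\|_{H^1}\le C_\Lambda$, because $L$ does not appear in the equation for $q$. After an integration by parts in time, this term therefore contributes $O(C_\Lambda/\rho)$ to $\int_{t_0}^t\langle\nabla q,\nabla q_\kappa\rangle$. Since $\|q(t_0)\|\le C_0$ and $\|q'-q\|\le C_\Lambda/\rho$, the lemma follows.
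\end{proof}

We now distinguish two cases according to the size of $\delta=\big||\Omega|-|\Gamma|\big|$.

\subsection{The dispersive regime $\delta\ge\sqrt\rho$}
Write $\|\cdot\|_{\mathcal S}$ for the norm of $L^\infty_vL^4_h$. By \eqref{e:an} and \eqref{e:H1},
\[
\tfrac d{dt}\|\nabla v\|^2\le C\|u\|_{\mathcal S}^4\|\nabla v\|^2 .
\]
So \eqref{e:goal} follows once $\int_I\|v\|^4_{\mathcal S}\le C_0$. We split $v=\bar v+\tl v^g+\tl v^++\tl v^-$; note that $k_*\neq0$ almost everywhere on the baroclinic frequencies. The term $\bar v$ is controlled by \eqref{e:V}, the first bound in \eqref{e:boot}, and Ladyzhenskaya's inequality.

For a baroclinic function $f$, the same inequality on each horizontal plane, \eqref{e:an} and Poincar\'e's inequality give
\[
\|f\|_{\mathcal S}^4\le C\|f\|\,\|\p_3f\|\,\|\nabla_hf\|\,\|\nabla_h\p_3f\| .
\]
Take $f=\tl v^g$. Either $|k_h|\le\sqrt2|k_*|$ for all $k$, or $|k_3|\le\sqrt2|k_*|$ for all $k$. In both cases one of the two middle factors is at most $C\|q\|$, and the last factor is at most $C\|\nabla q\|$. Thus
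\[
\int_I\|\tl v^g\|_{\mathcal S}^4\le C\int_I\|w\|\,\|q\|\,\|\nabla v\|\,\|\nabla q\|\le C_0 .
\]

For the waves we use a Strichartz estimate, by the method of \cite{CDGG,GR}. Let $P_R$ be the sharp cutoff to $|k_h|\le R$, $0<|k_3|\le R$.

\begin{Lemma}\label{l:st}
We have $\|e^{\pm it\phi(D)}P_Rf\|_{L^2(0,T;L^\infty)}\le C_{R,T}\,\delta^{-1/4}\|f\|$.
\end{Lemma}
\begin{proof}
The kernel of $e^{it\phi(D)}P_R$ is a finite sum, over $k_3$, of multiples of $\int_{|k_h|\le R}e^{ik_h\cdot x_h+it\phi}dk_h$. By rotational invariance we may take $x_2=0$. Since $\phi\le|\Omega|+|\Gamma|$,
\[
|\p_{k_2}\phi|=\frac{|\Gamma^2-\Omega^2|\,k_3^2|k_2|}{\phi\,|k|^4}\ge c_R\,\delta|k_2| .
\]
The function $(\p_{k_2}\phi)^2$ is rational in $k_2$, of bounded degree. So $\p_{k_2}\phi$ is monotone on each of a bounded number of intervals. Van der Corput's lemma on $|k_2|\ge\eps$ bounds the integral by $C_R(\eps+(\delta|t|\eps)^{-1})$. Optimizing in $\eps$, we find that the kernel is at most $C_R(\delta|t|)^{-1/2}$. This is integrable on $[-T,T]$, and the $TT^*$ argument concludes the proof.
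\end{proof}

By \eqref{e:pm}, \eqref{e:boot} and Duhamel's formula, $\|P_R\tl v^\pm\|_{L^2(I;L^\infty)}\le C_{\Lambda,R}\,\delta^{-1/4}$. Moreover
\[
\|P_R\tl v^\pm\|_{\mathcal S}^4\le\|P_R\tl v^\pm\|_\infty^2\|P_R\tl v^\pm\|^2_{L^\infty_vL^2_h}\le C_\Lambda\|P_R\tl v^\pm\|_\infty^2,\qquad\|(1-P_R)\tl v^\pm\|_{\mathcal S}\le C_\Lambda/R .
\]
Choosing first $R$ and then $\rho$ large, we get $\int_I\|\tl v^\pm\|_{\mathcal S}^4\le1$. This proves \eqref{e:goal} in the present case.

\subsection{The non-dispersive regime $\delta\le\sqrt\rho$}
Here the waves need not become small. However, for large $\rho$ both $|\Omega|$ and $|\Gamma|$ exceed $\rho/2$, so $|k_*|\ge|k|/2$. We decompose all of $v$, including its barotropic part, as $v=v^g+v^o$ with $v^o=v^++v^-$. Lemma \ref{l:pv} gives $\|\nabla v^g\|\le2\|q\|\le C_0$. Each term of $\cT(v,v,v)-\cT(v^o,v^o,v^o)$ contains a factor $\nabla v^g$, and the projections contract Sobolev norms. So
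\begin{equation}\label{e:rest}
|\cT(v,v,v)-\cT(v^o,v^o,v^o)|\le C_0\|\nabla v\|^{1/2}\|\nabla v\|_{H^1}^{3/2}\le\kappa_*\|\Delta v\|^2+C_0\|\nabla v\|^2 .
\end{equation}

The frequency $\phi$ lies between $|\Omega|$ and $|\Gamma|$, so it differs from $|\Gamma|$ by at most $\delta$. By \eqref{e:pm}, the amplitudes $\alpha^\pm=e^{\pm i|\Gamma|t}v^\pm$ satisfy
\[
\|\alpha^\pm\|_{H^2}\le C_\Lambda,\qquad\|\p_t\alpha^\pm\|_{H^2}\le C_\Lambda(1+\delta).
\]
Now $\cT(v^o,v^o,v^o)$ is a sum of eight terms $e^{in|\Gamma|t}\,\cT(\alpha^{\pm},\alpha^{\pm},\alpha^{\pm})$, with independent signs and $n\in\{\pm1,\pm3\}$. Since $n\neq0$, an integration by parts in time gives
\[
\Big|\int_{t_0}^t\cT(v^o,v^o,v^o)\,ds\Big|\le\frac{C_\Lambda(1+\delta)}{|\Gamma|}\le C_\Lambda\rho^{-1/2}.
\]
Integrate \eqref{e:H1} from $t_0$ and insert this bound, \eqref{e:rest} and the first bound in \eqref{e:boot}. The result is \eqref{e:goal}, and Theorem \ref{t:2} is proved. \qed

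\appendix
\section{Linear estimates}\label{s:app}

\subsection{Barotropic evolution}\label{s:bt}
We prove Proposition \ref{p:lin}. For $\sigma=0$ and several vortices, Gallagher and Gallay \cite[\S4.1]{GG} obtained (ii) with an additional factor $(t/s)^\gamma$, for any small $\gamma>0$. The rate in Theorem \ref{t:1} requires the estimate without this loss.

\paragraph{Proof of (i)}
Set $f=(dt)^{-1}\varphi(\xi,\tau)$ with $\xi=x/\sqrt{dt}$ and $\tau=\log t$. With $\vartheta$ the polar angle, \eqref{e:lin} becomes $\p_\tau\varphi=(\mathcal L-A\mathcal N)\varphi$, where
\[
\mathcal L=\Delta+\tfrac12\xi\cdot\nabla+1,\qquad\mathcal N\varphi=\varrho\,\p_\vartheta\varphi+\sigma(K*\varphi)\cdot\nabla G_1,\qquad\varrho=\frac{1-e^{-d|\xi|^2/4}}{2\pi d|\xi|^2}.
\]
The norm $\|f\|_{Y_t}$ is the norm of $\varphi$ in $Y=L^2(d\xi/G_1)$. We use the structure found in \cite[\S4]{GW05}. On $Y$ the operator $\mathcal L$ is self-adjoint with compact resolvent. Its eigenvalues are $-n/2$, $n\ge0$, and the corresponding eigenfunctions are the derivatives of $G_1$ of order $n$. The operator $\mathcal N$ is skew-symmetric. For its first term this holds because $\varrho$ and $G_1$ are radial. For the second it holds because $\xi\cdot K(\xi-\xi')$ is antisymmetric in $(\xi,\xi')$. The energy estimate on the invariant subspace of mean-zero functions gives the factor $(s/t)^{1/2}$.

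Let $\sigma=0$ and $A\ne0$. The operator $\mathcal N$ has relative bound zero with respect to $\mathcal L$. So $\mathcal L-A\mathcal N$ has compact resolvent and generates an analytic semigroup. It therefore suffices to exclude eigenvalues of real part $-1/2$ on the mean-zero subspace. By the energy identity, an eigenfunction would be of the form $\varphi=c\cdot\nabla G_1$ with $c\in\mathbb C^2\setminus\{0\}$. Then $\varrho\,\p_\vartheta\varphi$ would be a multiple of $\varphi$, which is impossible because $\varrho$ is not constant.

\paragraph{Proof of (ii)}
By superposition it suffices to bound the solution with datum $\p_j\delta_y$ at time $s$, uniformly in $y\in\R^2$. Put $\ell^2=s+|y|^2$ and $t_1=s+\ell^2$, so that $\ell^2\le t_1\le2\ell^2$. We treat the times before and after $t_1$ separately.

Let $H$ be the kernel of $T_0$. The solution for $\sigma=0$ is $f^0(t,x)=-\p_{y_j}H(t,x;s,y)$, which has zero mean. As a function of its last two arguments $(s',y')$, $H$ solves a backward parabolic equation with drift $AU_{s'}(y')$. For $s'\ge s$ and $|y'-y|\le\ell/2$ we have
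\begin{equation}\label{e:geo}
s'+|y'|^2\ge c\ell^2,\qquad\text{hence}\qquad|U_{s'}(y')|\le C/\ell .
\end{equation}
Let $t\le t_1$. We apply the interior gradient estimate on the parabolic cylinder of radius $\frac12\sqrt{t-s}\le\ell/2$ based at $(s,y)$. Together with \eqref{e:CL} it gives
\begin{equation}\label{e:f0}
|f^0(t,x)|\le C(t-s)^{-1/2}G_{\frac53d(t-s)}(x-y).
\end{equation}
In particular $\|f^0(t)\|_1\le C(t-s)^{-1/2}$. Since $\frac53<2$ and $|y|\le\ell$, we also get $\|f^0(t_1)\|_{Y_{t_1}}\le C/\ell$.

For $\sigma=1$ the solution is $f^0+f^1$, where $f^0$ is taken with $d=1$ and
\[
f^1(t)=-A\int_s^tT_1(t,s')\big[(K*f^0(s'))\cdot\nabla G_{s'}\big]\,ds' .
\]
Let $s<s'\le t_1$ and $r^2=s'-s$. The bound \eqref{e:f0} and the vanishing mean of $f^0$ give $|K*f^0(s')|\le C(r^2+|x-y|^2)^{-1}$. Therefore
\[
\|(K*f^0(s'))\cdot\nabla G_{s'}\|_{Y_{s'}}^2\le\frac C{s'}\int\frac{G_{2s'}(x)\,dx}{(r^2+|x-y|^2)^2}\le\frac C{s'r^2\ell^2}.
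\]
For the last step we used $G_{2s'}\le C/\ell^2$ on $|x-y|\le\ell/2$, which follows from \eqref{e:geo}; the remaining region contributes $C\ell^{-4}$ to the integral. The source term has zero mean, so (i) gives, for $t\le t_1$,
\[
\|f^1(t)\|_{Y_t}\le\frac C\ell\int_s^t\Big(\frac{s'}t\Big)^{1/2}\frac{ds'}{\sqrt{s'(s'-s)}}\le\frac C\ell\le\frac C{\sqrt{t-s}} .
\]
This proves (ii) for $t\le t_1$. For both values of $\sigma$, the solution at time $t_1$ has zero mean and $Y_{t_1}$ norm at most $C/\ell$. For $t\ge t_1$, (i) bounds its $Y_t$ norm by $C\ell^{-1}(t_1/t)^{1/2}\le Ct^{-1/2}$.

\paragraph{Proof of (iii)}
By (ii) and density we may assume $h\in C_c^\infty$. The claim for $\sigma=0$ then follows from (i). For $\sigma=1$, translation invariance of the vorticity equation shows that $\p_jG_t$ solves \eqref{e:lin}, that is, $\mathcal N\p_jG_1=0$. Also $\mathcal NG_1=0$. So the orthogonal complement of $G_1,\p_1G_1,\p_2G_1$ in $Y$ is invariant, and solutions in it decay like $s/t$. This complement consists of the functions with zero mass and zero first moments. The function $\nabla\cdot h-(\int h)\cdot\nabla G_s$ has these properties, and the claim follows. \qed

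\subsection{Baroclinic evolution}\label{s:bc}
We prove the last assertion of Theorem \ref{t:1}(a). Let $\mathcal Z_p=L^p(\R^2;L^2(\T))$, and let $\mathcal E(t)=e^{t(\sD\Delta-L)}\PP(1-Q)$, with symbol $m_t(k)$. Constants may now depend on $\Omega$ and $\Gamma$. Fix $\lambda<\lambda_*$. Since $|k|\ge2\pi$ on the support of $m_t$, Duhamel's formula gives, for some $\eps>0$,
\[
|\p_{k_h}^\alpha m_t(k)|\le C|k|^{-|\alpha|}(1+t|k|^2)^{|\alpha|}e^{-\kappa_*t|k|^2}\le C|k|^{-|\alpha|}e^{-\lambda t-\eps t|k|^2}.
\]
Use this with $|\alpha|=0$ and $|\alpha|=3$. Uniformly in $k_3$, the horizontal kernels of $\mathcal E(t)$ and $\nabla\mathcal E(t)$ are bounded by $Ce^{-\lambda t}\min(t^{-3/2},t^{-1/4}|x_h|^{-3})$. Plancherel's theorem in $x_3$ and Young's inequality give
\begin{equation}\label{e:E}
\|\mathcal E(t)f\|_{\mathcal Z_p}+\|\nabla\mathcal E(t)f\|_{\mathcal Z_p}\le Ct^{-2/3}e^{-\lambda t}\|f\|_{\mathcal Z_p}.
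\end{equation}
We have
\[
\tl v(t)=\mathcal E(t)\tl v_0-\int_0^t\mathcal E(t-s)\nabla\cdot\Psi(s)\,ds,\qquad\Psi=\tl u\otimes\tl v+\bar u\otimes\tl v+\tl u\otimes\bar v .
\]
By H\"older's inequality and the embedding $H^{1/2}(\D)\subset L^r(\R^2;L^4(\T))$ for $2\le r\le8/3$,
\[
\|\Psi\|_{\mathcal Z_{4/3}}\le C\big(\|\tl v\|_{H^{1/2}}^2+\|\bar v\|_4\|\tl v\|\big),\qquad
\|\Psi\|_{\mathcal Z_1}\le C\big(\|\tl v\|_{H^{1/2}}^2+\|\bar v\|_4\|\tl v\|_{\mathcal Z_{4/3}}\big).
\]
The first bound is locally in $L^2_t$. By Proposition \ref{p:reg} it is $O(e^{-\lambda t})$ for every $\lambda<\lambda_*$. As $\tl v_0\in\mathcal Z_1\cap\mathcal Z_2$, \eqref{e:E} shows that $\|\tl v\|_{\mathcal Z_{4/3}}$ is locally in $L^{4/3}_t$ and decays at the same rates. The second bound is then locally integrable and decays at these rates too. Applying \eqref{e:E} once more gives $\|\tl v\|_1\le\|\tl v\|_{\mathcal Z_1}=O(e^{-\lambda t})$. The other values of $p$ follow by interpolation with Proposition \ref{p:reg}. \qed

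\end{document}
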